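\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Logarithmic creep, Andrade creep and yielding\\ in soft glassy rheology models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the soft glassy rheology equations under a constant stress $\sigma$, in
the glass phase $0<x<1$. When the energy barriers decrease linearly with the
local strain, we determine the growth of the strain for every stress. Below the
yield stress $\sigma_y$, it grows like $\frac{\sigma}{\sigma_y-\sigma}\log t$. At
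the yield stress, it follows an Andrade law with exponent $(1-x)/(2-x)$. Above
it, the material flows. The crossover between these regimes is governed by one
explicit differential equation. When the barriers decrease quadratically, as in
Sollich's original model, we prove logarithmic creep with its exact nonlinear
coefficient for small stress, and flow for large stress. The proofs rest on a
positive kernel which reproduces the tail of the waiting time distribution.
\end{abstract}

\noindent\textbf{Keywords.} Soft glassy rheology, trap models, nonlinear renewal
equations, creep, yield stress, long time asymptotics.

\smallskip
\noindent\textbf{AMS Subject Classification.} 35B40, 45D05, 60K05, 76A10, 82D30

\tableofcontents

\section{Introduction}

Emulsions, pastes and glasses keep deforming when they are held under a constant
load. Under a small load, the strain typically grows like the logarithm of time,
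and under a large load the material flows. One also often observes a fractional
power of time, first reported by Andrade for metals \cite{Andrade}. A standard
mesoscopic description of such materials is the soft glassy rheology (SGR) model
\cite{SLHC,Sollich}, which adds a strain variable to Bouchaud's trap model
\cite{Bouchaud}. We consider it with a general activation term, as in \cite{MD}.
The physical background is explained in \cite{FSC,Fielding}.

The material is a population of elements, each with a trap depth $E\ge0$ and a
local strain $\ell\ge0$. The local strain follows the macroscopic strain
$\gamma(t)$ until the element yields, which happens at the rate
$e^{-E/x}h(\ell)$. Then $\ell$ is reset to $0$ and a new depth is drawn from
$e^{-E}\dd E$. The parameter $x$ is the noise temperature. In the variable
$r=e^{-E/x}$, new traps have the law $\rho(\dd r)=xr^{x-1}\dd r$ on $(0,1]$, and
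the distribution $P=P(t,\dd r,\dd\ell)$ of the elements solves
\begin{subequations}\label{SGR}
\begin{align}
&\partial_tP+\dot\gamma(t)\,\partial_\ell P=-r\,h(\ell)P+Y(t)\,\rho\otimes\delta_0,
\qquad Y(t)=\int r\,h(\ell)\,P,\\
&\int\ell\,P=\sigma,\qquad P(0)=\mu\otimes\delta_\sigma,\qquad\gamma(0)=\sigma.
\end{align}
\end{subequations}
Here $\sigma>0$ is the stress, applied at time $0$ to an unstrained sample with
trap distribution $\mu$. The shear rate $\dot\gamma$ is unknown. It is determined
by the stress constraint, and this makes the problem nonlinear. After a change of
the unit of strain, the two usual activation laws are the following.

\smallskip
$\bullet$ \emph{Linear activation}, $h(\ell)=e^{\ell}$. The barrier is lowered in
proportion to the local stress, as in Eyring's theory \cite{Eyring}.

$\bullet$ \emph{Quadratic activation}, $h(\ell)=e^{\ell^2/2}$. The barrier is
lowered by the stored elastic energy, as in \cite{SLHC,Sollich}.

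\smallskip
Let us set
\begin{align*}
G(z)&=\int e^{-rz}\rho(\dd r),& Z(s,t)&=\int_s^th(\gamma(u)-\gamma(s))\,\dd u,\\
G_0(z)&=\int e^{-rz}\mu(\dd r),& Z_0(t)&=\int_0^th(\gamma(u))\,\dd u.
\end{align*}
At time $t$, the elements which have never yielded have mass $G_0(Z_0(t))$ and
strain $\gamma(t)$. Those which last yielded at time $s$ have mass and strain
\[
n_t(\dd s)=Y(s)\,G(Z(s,t))\,\dd s,\qquad \ell=\gamma(t)-\gamma(s).
\]
Thus \eqref{SGR} reduces to the constitutive equations of \cite{Sollich},
\begin{subequations}\label{CE}
\begin{align}
1&=G_0(Z_0(t))+\int_0^tn_t(\dd s),\label{mass}\\
\sigma&=\gamma(t)\,G_0(Z_0(t))+\int_0^t\ell\,n_t(\dd s).\label{stress}
\end{align}
\end{subequations}
By a solution we mean a nondecreasing $\gamma\in C^1([0,\infty))$ and a
nonnegative $Y\in C([0,\infty))$ which satisfy \eqref{CE}.

Throughout the paper, $\mu$ is a probability measure on $(0,1]$ and
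\begin{equation}\label{hyp}
0<x<1,\qquad\int r^{-\delta}\mu(\dd r)<\infty\quad\text{for some }\delta\in(0,x).
\end{equation}
The first condition defines the glass phase, in which the mean waiting time is
infinite. The second one holds for a freshly quenched sample, $\mu=\rho$, and
for that sample after any finite time at rest.

In a steady flow with shear rate $\dot\gamma$, the density of $\ell$ is
proportional to $G(I(\ell)/\dot\gamma)$, where $I(\ell)=\int_0^\ell h$. As
$\dot\gamma\to0$, its mean tends to the \emph{yield stress}
\[
\sigma_y=\int_0^\infty\ell\,I(\ell)^{-x}\dd\ell\Big/\int_0^\infty I(\ell)^{-x}\dd\ell .
\]
The creep problem is to decide whether this number, which is defined through
steady flows, separates creep from flow in the evolution problem, and to find
the creep laws. We first record that the evolution is well defined.

\begin{theorem}\label{th:WP}
Assume \eqref{hyp}. For both activation laws and every $\sigma>0$, there is a
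unique solution to \eqref{CE}. It satisfies $\dot\gamma>0$ and
\begin{equation}\label{growth}
\gamma(t)-\gamma(s)\le4\sigma\Bigl(1+\frac{h(6\sigma)}{\log2}\,(t-s)\Bigr),
\qquad0\le s\le t.
\end{equation}
\end{theorem}

Our main result answers the creep problem for linear activation. We define
\[
m=\int_0^1\frac{v^{x-1}-1}{1-v}\,\dd v,\qquad
\kappa=\frac1{\Gamma(x)^2\,\Gamma(2-x)} .
\]
For $\Delta\in\R$, we denote by $w_\Delta$ the increasing and concave solution of
\begin{equation}\label{ODE}
\dot w=\kappa\,w^{x-1}-\Delta,\qquad w(0)=0.
\end{equation}

\begin{theorem}\label{th:lin}
Assume \eqref{hyp} and $h(\ell)=e^\ell$. Then $\sigma_y=m$, and the following
holds.
\begin{enumerate}
\item[(i)] If $\sigma<\sigma_y$, then
$t\,\dot\gamma(t)\to\dfrac{\sigma}{\sigma_y-\sigma}$ as $t\to\infty$, and
$\gamma(t)-\dfrac{\sigma}{\sigma_y-\sigma}\log t$ has a finite limit.
\item[(ii)] If $\sigma=\sigma_y$, then
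$\dot\gamma(t)\sim\bigl((2-x)\kappa\,t\bigr)^{-1/(2-x)}$ as $t\to\infty$.
\item[(iii)] If $\sigma>\sigma_y$, then
$0<\inf_{t\ge0}\dot\gamma(t)\le\sup_{t\ge0}\dot\gamma(t)<\infty$.
\item[(iv)] Fix $\mu$ and write $\Delta=\sigma/\sigma_y-1$. Then
\[
\dot\gamma(t)\,w_\Delta(t)\longrightarrow1\qquad\text{as }(\sigma,t)\to(\sigma_y,\infty),
\]
with no restriction on the relative speed of the two limits.
\end{enumerate}
\end{theorem}

At the yield stress the strain thus grows like $t^{(1-x)/(2-x)}$, which is
Andrade's $t^{1/3}$ law when $x=1/2$. By (iv), this law is also seen near the
yield stress, up to times of order $|\Delta|^{-(2-x)/(1-x)}$. Part (iv) also
shows that the lower and upper limits of $\dot\gamma(t)$ as $t\to\infty$ are both
equivalent to $(\Delta/\kappa)^{1/(1-x)}$ as $\sigma\downarrow\sigma_y$. This is
the Herschel--Bulkley law, here for the solution of the evolution problem.

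For quadratic activation we obtain both phases, but not the transition point.
For $A>0$, we set
\[
I_A(\ell)=\int_0^\ell e^{y^2/2+y/A}\,\dd y,\qquad
\Sigma(A)=\int_0^\infty\ell\,I_A(\ell)^{-x}\dd\ell\Big/\int_0^\infty I_A(\ell)^{-x}\dd\ell .
\]
For $A<A'$ the ratio $I_A/I_{A'}$ increases with $\ell$, so that $\Sigma$ is
strictly increasing.

\begin{theorem}\label{th:quad}
Assume \eqref{hyp} and $h(\ell)=e^{\ell^2/2}$. There is $\sigma_0>0$, depending
only on $x$, such that the following holds.
\begin{enumerate}
\item[(i)] If $\sigma\le\sigma_0$, then $t\,\dot\gamma(t)\to A$ as $t\to\infty$,
where $A$ is the unique solution of $\Sigma(A)=\sigma$.
\item[(ii)] If $\sigma>\sqrt{2/x}$, then $\inf_{t\ge0}\dot\gamma(t)>0$.
\end{enumerate}
\end{theorem}

Two questions are left open. We do not treat the range
$\sigma_0<\sigma\le\sqrt{2/x}$ for quadratic activation. For neither law do we
prove that $\dot\gamma(t)$ converges at a fixed stress above $\sigma_y$.

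\smallskip
The closest earlier work is that of Fielding, Sollich and Cates \cite{FSC}, for
quadratic activation. From asymptotic calculations and numerical solutions, they
found logarithmic creep below the yield stress, with a coefficient which appears
to diverge at $\sigma_y$, and flow above it; see also the review
\cite{Fielding}. Theorem~\ref{th:quad} proves their logarithmic law for small
stress, beyond the linear response approximation. Theorem~\ref{th:lin} proves the
sharp transition and the divergence for linear activation. Merabia and
Detcheverry \cite{MD} introduced \eqref{SGR} with general $h$ as a mean field
model of thermal amorphous solids, and simulated a lattice version with both
activation laws. They solved the mean field equation when $h\equiv1$ and $x>1$, in
which case it is linear. Logarithmic creep was observed in a related lattice
model in \cite{BV}, and numerical methods for other stress controlled integral
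equations are developed in \cite{DV}. The phenomenological theory of
\cite{Popovic} predicts $\dot\gamma\propto t^{-\eta\beta/(1+\eta\beta)}$, where
$\beta$ is the flow exponent, if one postulates that a transient yield stress
approaches its limit like $\gamma^{-\eta}$. Our critical exponent has this form,
with $\beta=1/(1-x)$ and $\eta=1$.

On the mathematical side, ageing of trap models without strain is well
understood \cite{BC}. The H\'ebraud--Lequeux model, in which all elements have
the same threshold, is analysed in \cite{CCG}. To our knowledge, no creep law had
been proved for the nonlinear equations \eqref{CE}, for any nonconstant $h$.

\smallskip
Our proofs compare $G$ with its tail $\Gamma(1+x)z^{-x}$. That power is
reproduced exactly by a positive kernel $k$, which is the kernel behind the
Dynkin--Lamperti arcsine law \cite{Bertoin}, familiar in trap models since
\cite{BD}. We observe that the error made by applying $k$ to $G$ itself has a
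sign. For linear activation, the rate factorizes and one may use the clock
$\int e^\gamma\dd t$. Exponential rates are exploited in a similar way for fibre
bundles \cite{Coleman} and for mean field jump processes \cite{BRT}. In that
clock, the stress splits into a fixed linear convolution of the strain rate, a
nonnegative term due to the absence of traps with $r>1$, and a decaying
remainder. The sign of the second term gives the global estimates, and its size
gives the Andrade law. For quadratic activation, the same sign gives an a priori
logarithmic bound. We then rescale, and prove that the limit problem has only one
solution.

Section~\ref{sec:lin} starts with Theorem~\ref{th:WP} and the tools which are
common to both laws, and continues with the proof of Theorem~\ref{th:lin}.
Theorem~\ref{th:quad} is proved in Section~\ref{sec:quad}.

\section{Case of linear activation}\label{sec:lin}

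\subsection{The evolution problem}

In this subsection and the next one, $h$ is either of the two laws. We write
$g=-G'$, $g_0=-G_0'$ and $\chi(z)=zg(z)/G(z)$. Since
$z^xG(z)=\int_0^zxu^{x-1}e^{-u}\dd u$, the function $z^xG(z)$ increases to
$\Gamma(1+x)$, and $\chi(z)=x(1-e^{-z}/G(z))$ is increasing. It follows that
\begin{equation}\label{G}
G(z)\ge\frac c{(1+z)^{x}},\qquad0\le x-\chi(z)\le\frac Cz,\qquad
\frac{g(z)}{G(z)}\ge\frac c{1+z}.
\end{equation}
The ratio $g/G$ is nonincreasing, by the Cauchy--Schwarz inequality. Since
$r\le1$, we have $g\le G$ and $g_0\le G_0$. Finally, \eqref{hyp} gives
\begin{equation}\label{G0}
G_0(z)+zg_0(z)\le Cz^{-\delta}.
\end{equation}
We often use Markov's inequality: by \eqref{stress}, the elements with strain at
least $\eta$ have mass at most $\sigma/\eta$, at any time.

\begin{proof}[Proof of Theorem~\ref{th:WP}]
By differentiation, \eqref{CE} is equivalent to $\gamma(0)=\sigma$ and
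\begin{subequations}\label{diff}
\begin{align}
Y(t)&=h(\gamma)\,g_0(Z_0)+\int_0^th(\ell)\,g(Z(s,t))\,Y(s)\,\dd s,\\
\dot\gamma(t)&=\gamma\,h(\gamma)\,g_0(Z_0)
+\int_0^t\ell\,h(\ell)\,g(Z(s,t))\,Y(s)\,\dd s.\label{rate}
\end{align}
\end{subequations}
The right-hand sides map nonnegative continuous pairs $(Y,\dot\gamma)$ to
positive continuous pairs. On bounded sets, their variation at time $t$ is
bounded by a constant times the $L^1(0,t)$ norm of the variation of
$(Y,\dot\gamma)$. Picard iteration gives a unique maximal solution. From
\eqref{CE}, $g\le G$ and $g_0\le G_0$, we get
\begin{equation}\label{crude}
Y\le h(\gamma),\qquad\dot\gamma\le\sigma h(\gamma).
\end{equation}
The solution therefore continues as long as $\gamma$ is bounded, and it remains
to prove \eqref{growth}.

Assume $\gamma(t_2)=\gamma(t_1)+4\sigma$. At time $t_1$, the elements with strain
at most $2\sigma$ have mass at least $1/2$. Until $t_2$, they yield at a rate at
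most $h(6\sigma)$, and at time $t_2$ the survivors have strain at least
$4\sigma$. Hence $\frac12e^{-h(6\sigma)(t_2-t_1)}\le\frac14$. Each strain
increment $4\sigma$ thus takes a time at least $\log2/h(6\sigma)$, which gives
\eqref{growth}.
\end{proof}

\subsection{The reproducing kernel}

We set $c_x=1/(\Gamma(x)\Gamma(1-x))$ and, for $0<v<1$,
\[
B(v)=c_x\int_0^vb^{x-1}(1-b)^{-x}\dd b,\qquad j(v)=\frac{v^{x-1}-1}{1-v}\le v^{x-1}.
\]
Thus $\dd B$ is a probability measure on $(0,1)$. For $S<U<T$, we define
\[
k(S;U,T)=c_x\frac{(T-U)^{1-x}(U-S)^{x-1}}{T-S}.
\]
We also introduce the contribution of the missing traps $r>1$,
\[
R(z)=\int_1^\infty xr^{x-1}e^{-rz}\dd r=\Gamma(1+x)z^{-x}-G(z).
\]
It satisfies $\int_0^\infty R=x/(1-x)$ and $0\le zR(z)\le e^{-z}$.

\begin{lemma}\label{lem:k}
Let $0\le V<U<T$ and $a>0$.
\begin{enumerate}
\item[(i)] We have
$\displaystyle\int_V^Uk(S;U,T)\,\dd S=B\Bigl(\frac{U-V}{T-V}\Bigr)$.
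\item[(ii)] The quantity
\begin{align*}
d_a(V,U,T):={}&G\Bigl(\frac{T-V}a\Bigr)-\int_V^Uk(S;U,T)\,G\Bigl(\frac{S-V}a\Bigr)\dd S\\
={}&\int_V^Uk(S;U,T)\,R\Bigl(\frac{S-V}a\Bigr)\dd S-R\Bigl(\frac{T-V}a\Bigr)
\end{align*}
is a continuous and strictly positive function of the pair
$\bigl(\frac{U-V}a,\frac{T-U}a\bigr)\in(0,\infty)^2$.
\item[(iii)] For $0<S<T$, we have
$\displaystyle\int_S^Tk(S;U,T)\,\frac{\dd U}U=\frac1T\,j\Bigl(\frac ST\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The change of variables $b=(U-S)/(T-S)$ turns $k\,\dd S$ into $\dd B(b)$, which
gives (i). With $b_0=(U-V)/(T-V)$, we have $S-V=(T-V)(b_0-b)/(1-b)$. Hence
\begin{equation}\label{repro}
\int_V^U\frac{k(S;U,T)}{(S-V)^x}\,\dd S
=\frac{c_x}{(T-V)^x}\int_0^{b_0}b^{x-1}(b_0-b)^{-x}\dd b=\frac1{(T-V)^x}.
\end{equation}
This shows that the two expressions in (ii) agree. They depend only on the stated
pair, and continuously, because $k\,\dd S$ is invariant under translations and
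dilations. Next, $d_a=\int_0^1f(r)\,xr^{x-1}\dd r$, where
\[
f(r)=e^{-r(T-V)/a}\Bigl[1-\int_V^Uk(S;U,T)\,e^{r(T-S)/a}\dd S\Bigr].
\]
The bracket is strictly decreasing in $r$, and $\int_0^\infty f(r)r^{x-1}\dd r=0$
by \eqref{repro}. So $f$ changes sign exactly once, from positive to negative,
and $d_a>0$.

For (iii), we write $(T-U)/U=T/U-1$ and we use
\[
c_x\int_S^T\frac{(U-S)^{x-1}}{(T-U)^{x}}\,\dd U=1,\qquad
c_x\int_S^T\frac{(U-S)^{x-1}}{(T-U)^{x}}\,\frac{\dd U}U=S^{x-1}T^{-x}.
\]
The second identity reduces to a beta integral by the substitution
$U\mapsto1/U$.
\end{proof}

In the variable $\theta=\log(1/v)$, the measure $\dd B$ has density and tail
\[
\varphi(\theta)=c_x(e^\theta-1)^{-x},\qquad\Phi(\theta)=B(e^{-\theta}),\qquad\theta>0.
\]
We extend both by zero for $\theta<0$. By (i), (iii) and Fubini's theorem,
\begin{equation}\label{m}
m=\int_0^1j=\int_0^1B(v)\frac{\dd v}v=\int_0^\infty\Phi
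=\int_0^\infty\theta\,\varphi(\theta)\,\dd\theta .
\end{equation}
For linear activation $I(\ell)=e^\ell-1$, so \eqref{m} says that $\sigma_y=m$.

We write $\|f\|$ for the norm of $L^\infty(\R)$, and $\|f\|_\Lip=\|f\|+\|f'\|$.

\begin{lemma}\label{lem:inv}
There is a constant $C$, depending only on $x$, with the following properties.
\begin{enumerate}
\item[(i)] For any $f\in L^\infty(\R)$, we have $\|f\|\le C\|\Phi*f\|_\Lip$.
\item[(ii)] Let $b$ be a signed measure on $\R$ whose variation on unit intervals
is bounded. If $\varphi*b$ is a.e.\ equal to a bounded Lipschitz function, then
$b$ has a density, and $\|b\|\le C\|\varphi*b\|_\Lip$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^{x\theta}\varphi(\theta)$ decreases on $(0,\infty)$, the function
$\varphi-x\Phi$ is nonnegative. Its integral is $1-xm<1$. Then (i) follows from
\[
(\Phi*f)'+x\,\Phi*f=f-(\varphi-x\Phi)*f .
\]
Part (ii) is Abel's inversion formula. The integrable function
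$\omega(\theta)=e^{-\theta}(1-e^{-\theta})^{x-1}\mathbf 1_{\theta>0}$ satisfies
$\omega*\varphi=e^{-x\theta}\mathbf 1_{\theta>0}$, by the beta integral. With
$f=\varphi*b$, we deduce $b=\omega*(f'+xf)$.
\end{proof}

\subsection{Change of clock and structure of the stress}

In the rest of Section~\ref{sec:lin}, $h(\ell)=e^\ell$ and $\mu$ is fixed. Unless
$\sigma$ is explicitly fixed, constants are uniform for $\sigma$ in a compact
subset of $(0,\infty)$. We use the clock
\[
T=Z_0(t)=\int_0^te^{\gamma(u)}\dd u .
\]
By \eqref{growth}, $T\to\infty$ is equivalent to $t\to\infty$, uniformly in
$\sigma$. We regard $\gamma$ and $Y$ as functions of $T$. A prime denotes
$\dd/\dd T$, and a dot still denotes $\dd/\dd t$. We set
\[
a(T)=e^{\gamma(T)},\qquad\eps(T)=a(T)/T,\qquad q(T)=T\gamma'(T),
\]
so that
\begin{equation}\label{rel}
\frac{\dd\log T}{\dd t}=\eps,\qquad\dot\gamma=q\,\eps,\qquad T(\log\eps)'=q-1 .
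\end{equation}
Consider the elements which last yielded when the clock was $V=vT$. For them
$\ell=\gamma(T)-\gamma(V)$, and
\begin{equation}\label{Zn}
Z=\frac{T-V}{a(V)}=\frac{(1-v)\,e^\ell}{\eps(T)}=\frac{1-v}{v\,\eps(V)},\qquad
n_T(\dd V)=\frac{Y(V)}{a(V)}\,G(Z)\,\dd V .
\end{equation}
Equation \eqref{rate} becomes
\begin{equation}\label{qeq}
q(T)=\gamma(T)\,Tg_0(T)+\int_0^T\frac{\ell\,\chi(Z)}{1-v}\,n_T(\dd V).
\end{equation}

\begin{lemma}\label{lem:apriori}
There are constants $Q$ and $C$ such that $q\le Q$ on $(0,\infty)$, $\eps\le C$
on $[1,\infty)$, and
\begin{equation}\label{Ybd}
\frac1T\int_{T/2}^TY(V)\,\dd V\le C\eps(T)^{1-x},\qquad T\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{crude}, $\gamma'\le\sigma$. Hence $q(T)\le\sigma T$ and
$\gamma(1)\le2\sigma$. Let $Q$ be the supremum of $q$ on some interval $(0,T_1]$,
and let $1\le T\le T_1$. Then $\ell\le Q\log(1/v)\le Q(1-v)/v$. We use this bound
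in \eqref{qeq} for $v\ge\sqrt x$, and we use \eqref{stress} for $v<\sqrt x$.
Since $\chi\le x$, we get
\[
q(T)\le C(2\sigma+Q\log T)\,T^{-\delta}+\sqrt x\,Q+\frac\sigma{1-\sqrt x}.
\]
Choose $T_0\ge1$ such that $CT^{-\delta}\log T\le(1-\sqrt x)/2$ for $T\ge T_0$.
As $q\le\sigma T_0$ on $(0,T_0]$, we obtain a bound on $Q$ which does not depend
on $T_1$.

Next, $1/\eps=\int_0^te^{\gamma(s)-\gamma(t)}\dd s$ in the original time, and
$T\ge1$ implies $t\ge e^{-2\sigma}$. So \eqref{growth} bounds $1/\eps$ from
below. Finally, by \eqref{mass} and the monotonicity of $a$,
\[
1\ge n_T([T/2,T])\ge\frac{G(1/\eps(T/2))}{a(T)}\int_{T/2}^TY .
\]
By \eqref{rel}, $\eps(T/2)$ and $\eps(T)$ are comparable. Together with
\eqref{G}, this gives \eqref{Ybd}.
\end{proof}

We introduce the averaged quantity
\[
W(T)=-\frac1m\int_0^1B(v)\log\eps(vT)\,\frac{\dd v}v .
\]
By \eqref{m} and \eqref{rel},
\begin{equation}\label{Weps}
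W(T)+\log\eps(T)=\frac1m\int_0^1B(v)\int_v^1\bigl(q(uT)-1\bigr)\frac{\dd u}u\,\frac{\dd v}v ,
\end{equation}
and in particular $|W+\log\eps|\le C$. We also define the nonnegative quantities
\begin{gather*}
D(U,T)=\int_0^U\frac{Y(V)}{a(V)}\,d_{a(V)}(V,U,T)\,\dd V,\\
\DD(T)=\int_0^TD(U,T)\frac{\dd U}U,\qquad
\CC(T)=\int_0^TD(U,T)\,q(U)\frac{\dd U}U\le Q\,\DD(T).
\end{gather*}
The next lemma contains the splitting of the stress.

\begin{lemma}\label{lem:split}
For $T\ge1$, there is $\RR(T)$ with $|\RR(T)|\le CT^{-\delta/2}$ such that
\begin{gather}
\sigma=\int_0^1B(v)\,q(vT)\frac{\dd v}v+\CC(T)+\RR(T),\label{split}\\
m\,TW'(T)=m-\sigma+\CC(T)+\RR(T).\label{Weq}
\end{gather}
Moreover,
\begin{equation}\label{arcsine}
\int_0^1\bigl|n_T((0,vT])-B(v)\bigr|\frac{\dd v}v\le\DD(T)+CT^{-\delta}.
\end{equation}
Finally, $\DD(T)=\int_0^1Y(vT)K_T(v)\,\dd v$ where, with $Z$ as in \eqref{Zn},
\begin{equation}\label{K}
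K_T(v)=\int_0^ZR(z)\,j\bigl(v+v\,\eps(vT)z\bigr)\dd z-ZR(Z)\frac{\log(1/v)}{1-v}.
\end{equation}
We have $0\le K_T(v)\le Cv^{x-1}$ and, for any integer $p\ge0$,
\begin{equation}\label{tail}
\int_0^{2^{-p}}Y(vT)K_T(v)\,\dd v\le CT^{-x}
+C\sum_{i\ge p,\ 2^{-i}T\ge2}2^{-ix}\,\eps(2^{-i}T)^{1-x}.
\end{equation}
\end{lemma}

\begin{proof}
We write \eqref{mass} at the clock $S$, multiply it by $k(S;U,T)$ and integrate
over $0<S<U$. By Lemma~\ref{lem:k}, we obtain
\begin{equation}\label{cdf}
n_T((0,U])=B(U/T)+D(U,T)-\int_0^Uk(S;U,T)\,G_0(S)\,\dd S .
\end{equation}
The integral of the last term against $\dd U/U$ on $(0,T)$ equals
$\int_0^1G_0(vT)j(v)\,\dd v$. This is at most $CT^{-\delta}$, by \eqref{G0} and
$\delta<x$, and \eqref{arcsine} follows. Equation \eqref{stress} reads
\[
\sigma=\gamma(T)G_0(T)+\int_0^Tn_T((0,U])\,q(U)\frac{\dd U}U .
\]
Inserting \eqref{cdf} and using $\gamma(T)\le2\sigma+Q\log T$, we get
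\eqref{split}. Since $m\,TW'=\int_0^1B(v)(1-q(vT))\,\dd v/v$, we also get
\eqref{Weq}.

By Fubini's theorem, the formula for $\DD$ holds with
\[
K_T(v)=\frac T{a(V)}\int_V^Td_{a(V)}(V,U,T)\frac{\dd U}U\ge0,\qquad V=vT .
\]
The second expression of $d_a$ and Lemma~\ref{lem:k}(iii) give \eqref{K}, whence
$K_T(v)\le\frac x{1-x}v^{x-1}$. For \eqref{tail}, we apply \eqref{Ybd} on dyadic
intervals, and we use that $Y$ is bounded on $(0,2]$ by \eqref{crude}.
\end{proof}

\subsection{The vanishing shear rate regime}

When $\eps$ is small, the linear term of \eqref{split} determines the solution.
We denote by $\nu_T$ the image of $n_T$ under $V\mapsto V/T$.

\begin{lemma}\label{lem:slow}
Consider a sequence of stresses $\sigma\to\bar\sigma>0$ and of clocks
$T\to\infty$ along which $\eps(T)\to0$. Then $\nu_T\to\dd B$ weakly on $(0,1)$,
and $q(T)\to\bar\sigma/m$.
\end{lemma}

\begin{proof}
By \eqref{rel} and $q\le Q$, we have $\eps(uT)\to0$ for every $u>0$. Then
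\eqref{tail} with $p=0$ and dominated convergence give $\DD(uT)\to0$. By
\eqref{arcsine}, the distribution functions of $\nu_T$ converge to $B$ on
$(0,1)$. The mass of $\nu_T$ is at most $1$, so none of it escapes to $0$ or $1$.

Let $\bar q$ be a weak-$*$ limit point of the functions $u\mapsto q(uT)$ in
$L^\infty(0,\infty)$. Passing to the limit in \eqref{split} at the clock $uT$, we
find that $f(\tau)=\bar q(e^\tau)-\bar\sigma/m$ solves $\Phi*f=0$. By
Lemma~\ref{lem:inv}(i), $\bar q$ is the constant $\bar\sigma/m$. Consequently
$\ell\to\bar q\log(1/v)$, locally uniformly in $v\in(0,1]$.

To get the convergence of $q(T)$ itself, we subtract $x$ times \eqref{stress}
from \eqref{qeq}:
\[
q(T)=o(1)+x\sigma+\int_0^1\Bigl[\frac{\ell\,v\,\chi(Z)}{1-v}
-\ell\,\bigl(x-\chi(Z)\bigr)\Bigr]\nu_T(\dd v).
\]
The first term of the bracket is at most $Q$. So is the second one if $v\ge1/2$.
If $v<1/2$, the second term is at most $C\eps(T)\ell e^{-\ell}$, by \eqref{G} and
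\eqref{Zn}. The bracket is thus bounded. Since $Z\to\infty$ locally uniformly on
$(0,1)$, and $\bar\sigma=\bar q\int\log(1/v)\,\dd B$, we obtain
\[
q(T)\to\bar q\,x\int_0^1\frac{\log(1/v)}{1-v}\,\dd B(v)
=\bar q\,c_x\int_0^1\log\frac1v\ \dd\Bigl[\Bigl(\frac v{1-v}\Bigr)^x\Bigr]=\bar q .
\]
The last equality is an integration by parts.
\end{proof}

\subsection{Noncritical regimes - logarithmic creep and flow}

Here $\sigma\ne m$ is fixed.

\begin{proof}[Proof of Theorem~\ref{th:lin}(i)]
Set $\alpha=1-\sigma/m>0$. Since $\CC\ge0$, equation \eqref{Weq} gives
$W(T)\ge\alpha\log T-C$. Hence $\eps(T)\le CT^{-\alpha}$ for $T\ge1$. Inserting
this in \eqref{tail}, we get $\CC(T)\le CT^{-\alpha'}$ with
$\alpha'=\min\{\alpha(1-x),x/2\}$. We return to \eqref{Weq} and conclude that
$W(T)-\alpha\log T$ has a finite limit.

By Lemma~\ref{lem:slow}, $q(T)\to\sigma/m$. So the right-hand side of
\eqref{Weps} converges, and $\eps(T)\sim c\,T^{-\alpha}$ for some $c>0$. Then
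\eqref{rel} gives $t\sim T^\alpha/(c\alpha)\sim1/(\alpha\eps)$, and
\[
t\dot\gamma=t\,\eps\,q\to\frac{\sigma}{m\alpha}=\frac\sigma{m-\sigma}.
\]
Finally, both $\gamma-(1-\alpha)\log T=\log(T^\alpha\eps)$ and
$\log t-\alpha\log T$ converge. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lin}(iii)]
Since $\sigma/m>1$, Lemma~\ref{lem:slow} provides $T_0\ge1$ and $\eps_0>0$ such
that $q(T)>1$ whenever $T\ge T_0$ and $\eps(T)\le\eps_0$. By \eqref{rel}, $\eps$
increases at such clocks. Therefore $\eps\ge\min\{\eps_0,\eps(T_0)\}$ on
$[T_0,\infty)$. From \eqref{rate}, \eqref{G} and $Z\le e^\ell/\eps(T)$, we get
\[
\dot\gamma\ge c\int_0^T\frac{\ell\,e^\ell}{1+e^\ell/\eps(T)}\,n_T(\dd V)
\ge c\,\frac{\sigma-\gamma(T)G_0(T)}{1+1/\eps(T)} .
\]
Thus $\dot\gamma$ is bounded from below for large times. It is bounded from above
because $\dot\gamma=q\eps$. On bounded time intervals it is continuous and
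positive.
\end{proof}

\subsection{Critical regime - Andrade creep and crossover}

\begin{proof}[Proof of Theorem~\ref{th:lin}(ii) and (iv)]
As $w_0(t)=((2-x)\kappa t)^{1/(2-x)}$, it is enough to prove (iv). All limits in
this proof are taken as $(\sigma,T)\to(m,\infty)$.

\smallskip\noindent
\emph{Step 1. A lower bound on $\CC$.} We claim that, for any $\eps_1>0$, there
are $c>0$ and $T_1$ such that
\begin{equation}\label{Clow}
T\ge T_1\ \text{ and }\ \eps(T)\ge\eps_1\quad\Longrightarrow\quad\CC(T)\ge c .
\end{equation}
Indeed, if $\eps(T)\ge\eps_1$ and $1\le V\le T$, then
\[
\gamma(T)-\gamma(V)=\log\frac TV+\log\frac{\eps(T)}{\eps(V)}
\ge\log\frac TV-\log\frac C{\eps_1}.
\]
So there is $\eta>0$ such that, for $T\ge1/\eta$, we can find
$\eta T\le V_1<\dots<V_5=T$ with $\gamma(V_{i+1})-\gamma(V_i)=2\sigma$. These
points satisfy $V_{i+1}/V_i\ge e^{2\sigma/Q}$.

Let $V\in[V_1,V_2]$ and $U\in[V_3,V_4]$. Then $e^{-8\sigma}\eps_1\le a(V)/T\le C$,
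and the pair in Lemma~\ref{lem:k}(ii) stays in a fixed compact subset of
$(0,\infty)^2$. Hence $d_{a(V)}(V,U,T)\ge d_*$ for some constant $d_*>0$.
Markov's inequality at the clock $V_2$ gives
$\int_{V_1}^{V_2}Y/a\ge n_{V_2}([V_1,V_2])\ge1/2$. Therefore
\[
\CC(T)\ge\frac{d_*}2\bigl(\gamma(V_4)-\gamma(V_3)\bigr)=\sigma d_* .
\]

\smallskip\noindent
\emph{Step 2. The material slows down.} Fix $M>0$. If $W(T)\le M$, then
$\eps(T)\ge e^{-M-C}$. By \eqref{Weq} and \eqref{Clow}, there is $c'>0$ such that,
for $T$ large and $\sigma$ close to $m$, we have $TW'(T)\ge c'$ whenever
$W(T)\le M$. Also $W\ge-C$ on $[1,\infty)$. So $W$ reaches $M$ before a clock
which does not depend on $\sigma$, and it stays at least $M$ afterwards. This
proves $\eps(T)\to0$. Lemma~\ref{lem:slow} and \eqref{Weps} now give
\begin{equation}\label{crit}
q(T)\to1,\qquad\nu_T\to\dd B,\qquad e^{W(T)}\eps(T)\to1 .
\end{equation}
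By \eqref{rel}, $\eps(vT)/\eps(T)\to1$ locally uniformly in $v>0$. For the same
reason, if $\sigma$ is close to $m$ and $1\le V\le T$, then
\begin{equation}\label{potter}
\eps(V)\le C(T/V)^{\delta/4}\eps(T),\qquad\eps(T)\ge c\,T^{-\delta/4}.
\end{equation}

\smallskip\noindent
\emph{Step 3. The size of $\CC$.} We prove that
\begin{equation}\label{Casym}
\CC(T)+\RR(T)\sim m\,\kappa\,\eps(T)^{1-x}.
\end{equation}
By \eqref{Zn} and $G(z)\sim\Gamma(1+x)z^{-x}$, we have, locally uniformly on
$(0,1)$,
\[
\nu_T(\dd v)=(1+o(1))\,\Gamma(1+x)\,v^{x-1}(1-v)^{-x}\,\eps(T)^{x-1}Y(vT)\,\dd v .
\]
Since $\nu_T\to\dd B$, we get the vague convergence
\begin{equation}\label{Ylim}
\eps(T)^{x-1}Y(vT)\,\dd v\to\frac{c_x}{\Gamma(1+x)}\,\dd v
\end{equation}
on $(0,1)$. Replacing $T$ by $2T$, we see that it holds on $(0,2)$.

By \eqref{K}, $K_T\to\frac x{1-x}\,j$ locally uniformly on $(0,1)$, and $K_T$ is
bounded near $v=1$. By \eqref{tail} and \eqref{potter}, the contribution of
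$v\le2^{-p}$ to $\eps(T)^{x-1}\DD(T)$ is at most $C2^{-px/2}+o(1)$. We use
\eqref{Ylim} on $[2^{-p},1]$ and then let $p\to\infty$. This gives
\[
\eps(T)^{x-1}\DD(T)\to\frac{c_x}{\Gamma(1+x)}\,\frac x{1-x}\int_0^1j=\kappa\,m .
\]
In the integrals which define $\CC$ and $\DD$, the range $U\le2^{-p}T$ involves
only $V\le2^{-p}T$, so it is controlled by the same tail estimate. In the
remaining range $q(U)\to1$ uniformly. Hence $\CC\sim\DD$. Finally,
$\RR=o(\eps^{1-x})$ by \eqref{potter}, and \eqref{Casym} follows.

\smallskip\noindent
\emph{Step 4. Comparison with \eqref{ODE}.} We regard $u=e^W$ as a function of
$t$. From \eqref{rel}, \eqref{Weq}, \eqref{crit} and \eqref{Casym}, we obtain
$\dot\gamma\,u\to1$ and
\[
\dot u=f_1\,\bigl(f_2\,\kappa\,u^{x-1}-\Delta\bigr),\qquad\text{with }f_1\to1,\ f_2\to1 .
\]
Fix $\lambda>1$. For $t\ge t_0$ and $|\Delta|$ small, we have
$\lambda^{-1}<f_1<\lambda$ and $\lambda^{x-1}<f_2<\lambda^{1-x}$. Moreover
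$u(t_0)\le C/\eps\le Ct_0$, and $w_\Delta\to w_0$ pointwise as $\Delta\to0$. So
there is $t_1>0$ such that $u(t_0)<\lambda w_\Delta(t_0+t_1)$ for all small
$|\Delta|$. We claim that
\begin{equation}\label{sandwich}
\lambda^{-1}w_\Delta(t-t_0)<u(t)<\lambda\,w_\Delta(t+t_1),\qquad t\ge t_0 .
\end{equation}
This is true at $t_0$. At a first time where $u(t)=\lambda w_\Delta(t+t_1)$, we
would have
\[
\dot u(t)\le f_1\,\dot w_\Delta(t+t_1)<\lambda\,\dot w_\Delta(t+t_1),
\]
because $\dot w_\Delta>0$. This is impossible. A first contact with the lower
bound is excluded in the same way. Since $w_\Delta$ is concave and vanishes at
$0$, \eqref{sandwich} implies
\[
\lambda^{-1}(1-t_0/t)\le u(t)/w_\Delta(t)\le\lambda\,(1+t_1/t).
\]
As $\lambda>1$ is arbitrary, $u/w_\Delta\to1$, and (iv) follows.
\end{proof}

\section{Case of quadratic activation}\label{sec:quad}

We now take $h(\ell)=e^{\ell^2/2}$. The rate no longer factorizes, and we work in
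the original time. In this section $q(t)=t\dot\gamma(t)$, so that \eqref{rate}
reads
\begin{equation}\label{qeq2}
q(t)=t\,\gamma\,h(\gamma)\,g_0(Z_0)
+\int_0^t\ell\,\chi(Z)\,\frac{t\,h(\ell)}Z\,n_t(\dd s).
\end{equation}
The constants $C$ and the smallness conditions on $\sigma$ depend only on $x$.
The constants $C'$ may depend on the solution.

\subsection{Weak stress regime - a priori bounds}

\begin{lemma}\label{lem:log}
There is $L$, depending only on $x$, such that for small $\sigma$ and some
$t_0\ge1$,
\begin{equation}\label{logbd}
\gamma(t)-\gamma(s)\le L\sigma\bigl(1+\log(t/s)\bigr),\qquad t_0\le s\le t .
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma$ is bounded, it converges and the claim is clear. Otherwise, set
$M=4/B(1/4)$ and $\eta=M\sigma$, assume $3\eta\le1$, and define $s_i$ by
$\gamma(s_i)=i\eta$ for $i\ge1$.

Let $i\ge2$ and $t\in[s_i,s_{i+1}]$. At time $t$, at least half of the mass has
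strain less than $\eta$, and so has yielded after $s_{i-1}$. Since
$Z(s,t)\ge t-s$, we get
\[
\int_{s_{i-1}}^tY(s)\,G(t-s)\,\dd s\ge\frac12 .
\]
We multiply by $k(t;s_{i+1},s_{i+2})$ and integrate over $t\in[s_i,s_{i+1}]$.
Lemma~\ref{lem:k} with $a=1$ gives
\[
\int_{s_{i-1}}^{s_{i+1}}Y(s)\,G(s_{i+2}-s)\,\dd s
\ge\frac12\,B\Bigl(\frac{s_{i+1}-s_i}{s_{i+2}-s_i}\Bigr).
\]
For these values of $s$, we have
$Z(s,s_{i+2})\le h(3\eta)(s_{i+2}-s)\le2(s_{i+2}-s)$. Since $G(2z)\ge G(z)/2$,
the left-hand side is at most $2\,n_{s_{i+2}}([s_{i-1},s_{i+1}])$. By Markov's
inequality, this is at most $2/M=B(1/4)/2$. Therefore
\[
s_{i+2}-s_{i+1}\ge3\,(s_{i+1}-s_i).
\]
Summing, we get $s_i-s_2\le(s_{i+1}-s_i)/2$, and so $s_{i+1}\ge2s_i$ for large
$i$. Hence $\gamma(2t)-\gamma(t)\le2\eta$ for large $t$, and \eqref{logbd} holds
with $L=2M/\log2$.
\end{proof}

\begin{lemma}\label{lem:q}
For small $\sigma$, there is $t_1\ge t_0$ such that
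\begin{equation}\label{Yq}
\int_0^tY\le Ct^x\quad\text{for }t\ge t_1,\qquad\qquad
\limsup_{t\to\infty}q(t)\le C\sigma .
\end{equation}
Moreover, the first terms in the right-hand sides of \eqref{mass}, \eqref{stress}
and \eqref{qeq2} tend to $0$. In each of these equations, the range
$s\le2^{-p}t$ contributes at most $C2^{-px/4}+o(1)$ as $t\to\infty$, for every
integer $p\ge1$.
\end{lemma}

\begin{proof}
We assume $L\sigma\le x/2$. If $t\ge2t_0$ and $s\in[t/2,t]$, then
$\ell\le2L\sigma\le1$ and $Z(s,t)\le t$. By \eqref{mass},
$\int_{t/2}^tY\le1/G(t)\le Ct^x$. Summing over dyadic intervals gives the first
bound in \eqref{Yq}.

Set $\vartheta=(1+x)/2$ and let $t$ be large. We first consider $s\le\vartheta t$.
The strain increases by at most $1$ during $[\vartheta t,t]$, so
\[
Z(s,t)\ge(1-\vartheta)\,t\,h(\ell)e^{-\ell},\qquad
Z_0(t)\ge(1-\vartheta)\,t\,h(\gamma)e^{-\gamma}.
\]
By \eqref{G0}, the three first terms are at most
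$C't^{-\delta}(1+\gamma)e^{2\gamma-\delta\gamma^2/2}\le C't^{-\delta}$. The
integrand of \eqref{qeq2} is at most $C\ell e^\ell$. For $s\le t/2$ we have
$n_t(\dd s)\le Ct^{-x}Y(s)\,\dd s$. Since $\gamma(t)\le C'+\frac x2\log t$, the
range $s\le t_1$ contributes $o(1)$ to all three equations. On
$[2^{-i-1}t,2^{-i}t]\cap[t_1,\vartheta t]$, the mass of $n_t$ is at most
$C2^{-ix}$, and \eqref{logbd} gives $\ell e^\ell\le C\sigma(1+i)2^{ix/2}$. This
proves the last claim of the lemma. It also shows that the range
$s\le\vartheta t$ contributes at most $C\sigma+o(1)$ to \eqref{qeq2}.

For $s\ge\vartheta t$, we use $Z\ge t-s$ and $\ell\le2L\sigma$. The integrand of
\eqref{qeq2} is at most
\[
x\,h(2L\sigma)\,\frac{t\,\ell}{t-s}\le\frac{x\,h(2L\sigma)}\vartheta\sup_{[\vartheta t,t]}q .
\]
For small $\sigma$, the last factor in front of the supremum is at most
$\lambda=(1+x/\vartheta)/2<1$. Thus
$q(t)\le\lambda\sup_{[\vartheta t,t]}q+C\sigma$ for large $t$. It follows first
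that $q$ is bounded, and then that $\limsup q\le C\sigma/(1-\lambda)$.
\end{proof}

\subsection{Weak stress regime - uniqueness for the limit problem}

The limit problem is posed on the whole line, in logarithmic time. Its unknowns
are a function $\bar q$ with $0\le\bar q\le Q$, and a nonnegative measure $b$
with mass at most $C_0$ on unit intervals. For $s<\tau$, we write
$\theta=\tau-s$ and
\[
\ell(s,\tau)=\int_s^\tau\bar q,\qquad
\Omega(s,\tau)=\Bigl(\frac1{e^\tau-e^s}\int_s^\tau h(\ell(s,u))\,e^u\,\dd u\Bigr)^{-x}\le1 .
\]
The equations are, for a.e.\ $\tau\in\R$,
\begin{equation}\label{limit}
\int_{-\infty}^\tau\varphi(\theta)\,\Omega(s,\tau)\,b(\dd s)=1,\qquad
\int_{-\infty}^\tau\varphi(\theta)\,\ell(s,\tau)\,\Omega(s,\tau)\,b(\dd s)=\sigma .
\end{equation}

\begin{lemma}\label{lem:liouville}
If $Q$ is small enough, depending only on $x$ and $C_0$, then \eqref{limit} has
at most one solution in this class. For that solution, $\bar q$ is constant and
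$b$ has a constant density.
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $C_0$, and $Q\le1$.

\smallskip\noindent
\emph{Step 1. Estimates on $\Omega$.} Let $\pi$ be the probability measure on
$[s,\tau]$ which is proportional to $e^u\dd u$. A direct computation gives
$\partial_\tau\Omega=-x\Lambda\Omega$, where
\[
\Lambda=\frac{1/J-1}{1-e^{-\theta}}\ge0,\qquad
J=\int\exp\Bigl(-\frac{\ell(s,\tau)^2-\ell(s,u)^2}2\Bigr)\pi(\dd u).
\]
Under $\pi$, the variable $\tau-u$ is a standard exponential variable conditioned
to be at most $\theta$. The exponent in $J$ lies between $-Q^2\theta(\tau-u)$ and
$0$, so $J\ge1/(1+\theta)$.

Take two functions $\bar q_1,\bar q_2$ and set $\xi=\|\bar q_1-\bar q_2\|$. The
two exponents differ by at most $2Q\theta(\tau-u)\xi$. Hence
$|J_1-J_2|\le2Q\theta\min\{1,\theta\}\xi$, and
$|\Lambda_1-\Lambda_2|\le CQ\theta(1+\theta)^2\xi$. The choice $\bar q_2=0$, for
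which $\Lambda_2=0$ and $\Omega_2=1$, bounds $\Lambda$ itself. Since
$\Omega=\exp(-x\int_s^\tau\Lambda)$, we obtain
\begin{equation}\label{Omega}
\begin{aligned}
|\Omega_1-\Omega_2|+\theta\,|\partial_\tau(\Omega_1-\Omega_2)|&\le CQ\,\xi\,\theta^2e^{x\theta/4},\\
|\Omega-1|+\theta\,|\partial_\tau\Omega|&\le CQ^2\theta^2e^{x\theta/4}.
\end{aligned}
\end{equation}

We also need the following remark. Let $N(s,\tau)$ be locally Lipschitz in
$\tau$, with $|N|+\theta|\partial_\tau N|\le M\theta e^{x\theta/2}$. Then
$\varphi N$ vanishes at $\theta=0$. Since $\theta|\varphi'|\le(1+\theta)\varphi$,
we have $|\partial_\tau(\varphi N)|\le CM(1+\theta)e^{x\theta/2}\varphi$, which is
integrable in $\theta$. Therefore
\begin{equation}\label{op}
\Bigl\|\int_{-\infty}^\tau\varphi(\theta)N(s,\tau)f(s)\,\dd s\Bigr\|_\Lip\le CM\|f\|,
\qquad f\in L^\infty(\R).
\end{equation}

\smallskip\noindent
\emph{Step 2. Regularity of $b$.} Since $\int\varphi=1$, the first equation in
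\eqref{limit} reads
\begin{equation}\label{beq}
\varphi*(b-1)=\int_{-\infty}^\tau\varphi\,(1-\Omega)\,b(\dd s).
\end{equation}
By \eqref{Omega}, the kernel $\varphi(1-\Omega)$ vanishes at $\theta=0$, and both
it and its $\tau$-derivative are bounded by $CQ^2e^{-x\theta/2}$. So the
right-hand side of \eqref{beq} has norm $\|\cdot\|_\Lip$ at most $CQ^2$. By
Lemma~\ref{lem:inv}(ii), $b$ has a density and $\|b-1\|\le CQ^2$.

\smallskip\noindent
\emph{Step 3. Contraction.} Consider two solutions. Subtracting the equations
\eqref{beq}, and using \eqref{Omega}, \eqref{op} and Lemma~\ref{lem:inv}(ii), we
get
\[
\|b_1-b_2\|\le CQ^2\|b_1-b_2\|+CQ\,\xi .
\]
Hence $\|b_1-b_2\|\le CQ\xi$ for small $Q$. Since
$\int\varphi\,\ell\,\dd s=\Phi*\bar q$, the second equation in \eqref{limit} reads
\[
\Phi*\bar q=\sigma-\int_{-\infty}^\tau\varphi\,
\bigl[\ell\,(\Omega-1)\,b+\ell\,(b-1)\bigr]\dd s .
\]
The difference of the brackets for the two solutions is
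\begin{multline*}
(\ell_1-\ell_2)(\Omega_1-1)\,b_1+\ell_2(\Omega_1-\Omega_2)\,b_1
+\ell_2(\Omega_2-1)(b_1-b_2)\\
+(\ell_1-\ell_2)(b_1-1)+\ell_2(b_1-b_2).
\end{multline*}
Estimate \eqref{op} applies to each of the five terms, and gives a bound
$CQ^2\xi$. By Lemma~\ref{lem:inv}(i), $\xi\le CQ^2\xi$. For small $Q$ we conclude
that $\bar q_1=\bar q_2$ and $b_1=b_2$. The problem is invariant under
translations, so the solution is constant.
\end{proof}

\subsection{Weak stress regime - logarithmic creep}

\begin{proof}[Proof of Theorem~\ref{th:quad}(i)]
Take any sequence $T_n\to\infty$, and set
\[
\gamma_n(\tau)=\gamma(T_ne^\tau)-\gamma(T_n),\qquad
\beta_n(\dd V)=\Gamma(1+x)\,T_n^{1-x}\,Y(T_nV)\,\dd V .
\]
We use \eqref{Yq} and pass to a subsequence. Then $\gamma_n$ converges locally
uniformly on $\R$ to a Lipschitz function, whose derivative satisfies
$0\le\bar q\le Q:=C\sigma$. Also $\beta_n$ converges vaguely on $(0,\infty)$ to a
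measure $\beta$ with $\beta((0,V])\le CV^x$.

In the variables $s=T_nV$ and $t=T_nT$, we have
\[
n_t(\dd s)=\frac{T_n^x\,G(Z(T_nV,T_nT))}{\Gamma(1+x)}\,\beta_n(\dd V).
\]
The factor in front of $\beta_n$ is at most $(T-V)^{-x}$. It converges to
\[
(T-V)^{-x}\,\Omega(\log V,\log T),
\]
locally uniformly on $\{0<V<T\}$. We integrate \eqref{mass} and \eqref{stress}
against a continuous function of $T$ with compact support in $(0,\infty)$. The
singularity at $V=T$ is then uniformly integrable, and Lemma~\ref{lem:q} controls
small $V$ and the elements which have never yielded. So we may pass to the limit.
Let $b$ be the image of $\beta(\dd V)/(c_xV^x)$ under $V\mapsto\log V$. Then
$(\bar q,b)$ solves \eqref{limit}, with $C_0$ depending only on $x$.

For small $\sigma$, Lemma~\ref{lem:liouville} shows that $\bar q$ is a constant
$A$ and that $b$ is constant. The second equation in \eqref{limit} forces $A>0$.
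The first one says that $b\,\varphi\,\Omega$ is a probability density in $\theta$,
namely
\[
f(\theta)=b\,c_x\,S(\theta)^{-x},\qquad
S(\theta)=\int_0^\theta h(Au)\,e^u\,\dd u=\frac{I_A(A\theta)}A .
\]
The second equation then reads $\Sigma(A)=\sigma$. In particular, $A$ does not
depend on the sequence.

It remains to pass to the limit in \eqref{qeq2} at $t=T_n$. In the variable
$\theta=\log(t/s)$, the measures $n_t$ converge vaguely on $(0,\infty)$ to
$f\,\dd\theta$. Their mass is at most $1=\int f$, so no mass concentrates at
$\theta=0$. The integrand of \eqref{qeq2} is bounded near $\theta=0$, because $q$
is bounded. It converges locally uniformly to $A\theta\,xS'/S$, and large
$\theta$ are controlled by Lemma~\ref{lem:q}. Therefore
\[
q(T_n)\to\int_0^\infty A\theta\,x\frac{S'}S\,f\,\dd\theta
=-A\int_0^\infty\theta f'(\theta)\,\dd\theta=A .
\]
Every sequence $T_n\to\infty$ has such a subsequence, so $q(t)\to A$.
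\end{proof}

\subsection{Strong stress regime - flow}

\begin{proof}[Proof of Theorem~\ref{th:quad}(ii)]
For $t\ge1$ we have $Z_0\ge t$ and, by \eqref{growth},
$Z_0\ge h((\gamma-C')_+)$. With \eqref{G0}, this gives $\gamma\,G_0(Z_0)\to0$.
Hence $\int\ell\,n_t\to\sigma$, and $\liminf\int\ell^2n_t\ge\sigma^2$.

Suppose that $\inf\dot\gamma=0$. Then there is a sequence of times $t\to\infty$
along which $y:=\dot\gamma(t)=\min_{[0,t]}\dot\gamma$ tends to $0$. At those
times $Z(s,t)\le I(\ell)/y$. Since $g/G$ is nonincreasing, \eqref{rate} gives
\[
1\ge\int_0^t\frac{\ell\,h(\ell)}{I(\ell)}\,\chi\Bigl(\frac{I(\ell)}y\Bigr)n_t(\dd s).
\]
We have
$\ell\le I(\ell)\le h(\ell)\int_0^\ell e^{-\ell(\ell-u)/2}\dd u\le2h(\ell)/\ell$.
By the monotonicity of $\chi$ and \eqref{G},
\[
1\ge\int_0^t\frac{\ell^2}2\,\chi\Bigl(\frac\ell y\Bigr)n_t(\dd s)
\ge\frac x2\int_0^t\ell^2\,n_t(\dd s)-Cy\,\sigma .
\]
In the limit we get $1\ge x\sigma^2/2$, which contradicts $\sigma>\sqrt{2/x}$.
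\end{proof}

\end{document}
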